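\documentclass{article}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\dg}{^{\circ}}

\begin{document}

\title{Uniqueness of Maxwell's ring for nine or more coorbital satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n$ identical satellites of infinitesimal mass sharing a circular orbit around a planet, this paper proves that the regular polygon is the only relative equilibrium when $n\geq9$, and that this fails for $n=8$. This confirms the conjecture suggested by the computations of Salo and Yoder, which is the first question of Problem 14 in the list of Albouy, Cabral and Santos. It was previously known for $n>e^{73}$. An estimate of the first harmonic gives a nonlinear inequality which forces regularity when no gap exceeds $50\dg$, and a virial identity excludes larger gaps.

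Keywords: relative equilibrium, central configuration, coorbital satellites, Maxwell's ring, uniqueness.

MSC 70F10, 70F15, 37N05
\end{abstract}

\section{Introduction}

Take a planet and $n$ identical satellites which turn rigidly in a plane under Newton's law. If the mass of the satellites goes to zero and the bodies stay apart, then the satellites approach a circle centered at the planet, and their angles satisfy a system of $n$ equations. One solution is the regular polygon, Maxwell's model for a ring \cite{Ma59}.

For small $n$ there are other solutions, in which the satellites gather on one side of the planet. Salo and Yoder \cite{SaYo88} found them numerically up to $n=8$, and found none beyond; see also \cite{CoLl04}. Whether the polygon is the only solution for every $n\geq9$ is the first question of Problem 14, due to Llibre, in \cite{AlCa12}. Our aim is to prove that it is.

As shown by Garc\'{\i}a-Azpeitia and Ize \cite{GaIz11} for the bifurcations of the same polygon, the symmetry splits the Hessian into blocks, and only the first pair of representations is coupled to the central body. In the limit problem this coupling is the only obstacle to convexity. We control it by an inequality which remains valid far from the polygon.

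The equations are given at the end of this introduction. Section two contains the splitting and the nonlinear inequality. In Section three we evaluate the resulting constants and obtain uniqueness when no gap between neighbors exceeds $50\dg$. Section four shows that every solution has this property. The last section has the main theorem, the case $n=8$, and a consequence for finite masses. The numerical input consists of values of elementary functions and minima of explicit functions of one variable; there is no search in the space of configurations.

The results closest to ours are those of Hall \cite{Ha87}, for very large $n$, and of Casasayas, Llibre and Nunes \cite{CaLl94}, for $n>e^{73}$. To our knowledge the latter was the best bound. Albouy and Fu \cite{AlFu09} classified the solutions for $n=4$. Recently Huangfu and Meng \cite{HuMe26} answered the second question of Problem 14, on the symmetry of the solutions for $n\leq8$, by a computer-assisted proof; they do not treat $n\geq9$. The use of a positive definite kernel in Section four is borrowed from the energy bounds of \cite{Yu93} and \cite{CoKu07}.

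\subsection{$(n+1)$-body problem}

Let the planet have mass one and the satellites mass $\varepsilon$. If $r_{i}$ are the positions relative to the planet, a relative equilibrium with frequency one satisfies
\begin{equation}
r_{i}=\frac{r_{i}}{|r_{i}|^{3}}-\varepsilon\sum_{j\neq i}\frac{r_{j}-r_{i}}{|r_{j}-r_{i}|^{3}}+\varepsilon\sum_{j}\frac{r_{j}}{|r_{j}|^{3}}. \label{EqBody}
\end{equation}
Let $\varepsilon\rightarrow0$, with the ratios of all mutual distances bounded. The radial components give $r_{j}\rightarrow e^{i\theta_{j}}$ along a subsequence, and the tangential components, divided by $\varepsilon$, give the following problem.

\subsection{Coorbital problem}

The distinct angles $\theta_{1},\dots,\theta_{n}$ satisfy
\begin{equation}
\sum_{j\neq i}\Phi(\theta_{j}-\theta_{i})=0,\qquad\Phi(x)=\frac{\cos(x/2)}{4\sin^{2}(x/2)}-\sin x\quad(0<x<2\pi), \label{EqCo}
\end{equation}
where $\Phi$ is extended as an odd $2\pi$-periodic function. These are the equations for a critical point of Hall's potential
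\[
V(\theta)=\sum_{i<j}\left(\frac{1}{2\left|\sin((\theta_{j}-\theta_{i})/2)\right|}-\cos(\theta_{j}-\theta_{i})\right).
\]
We number the angles increasingly, set $\theta_{j+n}=\theta_{j}+2\pi$, and call the differences $\theta_{j+1}-\theta_{j}$ the gaps. With $\zeta=2\pi/n$, the polygon $\theta_{j}=j\zeta$ is a solution. Since $\Phi$ is odd, every solution satisfies
\begin{equation}
\sum_{i<j}(\chi_{j}-\chi_{i})\Phi(\theta_{j}-\theta_{i})=0\quad\text{for all }\chi\in\mathbb{R}^{n}. \label{EqTest}
\end{equation}

The function
\begin{equation}
-\Phi^{\prime}(x)=\frac{3+\cos x}{4\sqrt{2}(1-\cos x)^{3/2}}+\cos x \label{EqDer}
\end{equation}
increases with $\cos x$. Hence $\Phi$ is convex on $(0,\pi]$ and concave on $[\pi,2\pi)$. It vanishes at $60\dg$, $180\dg$ and $300\dg$, decreases on $(0,108\dg]$, and is larger than $-0.727$ on $(0,310\dg]$. Formulas are in radians unless stated otherwise, but particular angles are quoted in degrees.

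\section{Irreducible representations}

Define $R$ by
\[
-\Phi^{\prime}(x)=R(x)+1/3+1.216\cos x,
\]
and set $Q(x)=4\sin^{2}(x/2)R(x)$ and $\eta(x)=\frac{1}{2}\cot(x/2)$.

\begin{lemma}
\label{LeR}One has $R\geq0$, the function $Q$ decreases on $(0,140\dg]$, and
\begin{equation}
R(x)\geq-(\eta^{2})^{\prime}(x)-1/3-0.216\cos x. \label{EqR}
\end{equation}
\end{lemma}

\begin{proof}
The fraction in (\ref{EqDer}) is convex in $c=\cos x$. Its tangent at $c=-0.773$ is $0.3336\ldots+(0.2159\ldots)c$, which exceeds $1/3+0.216c$ on $[-1,1]$. Thus $R\geq0$. The same fraction equals $(1+\cos^{2}(x/2))/(8s^{3})$, with $s=\sin(x/2)$, while $-(\eta^{2})^{\prime}=2\cos(x/2)/(8s^{3})$. This gives (\ref{EqR}). Finally,
\[
s^{-1}\,dQ/ds=-s^{-3}-(2s)^{-1}-8(1/3+0.216)+6.912s^{2}
\]
increases with $s$ and is less than $-0.02$ at $s=\sin70\dg$.
\end{proof}

At the polygon, the Hessian of $V$ commutes with the cyclic shift. As in \cite{GaIz11}, it is therefore diagonal on the representations spanned by $(e^{ijl\zeta})_{j}$. The mode $l=0$ corresponds to rotations. The next fact is known, even for $n\geq7$, see \cite{Mo94}.

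\begin{proposition}
\label{PrLin}For $n\geq9$ the eigenvalues with $l\in\{1,\dots,n-1\}$ are positive.
\end{proposition}

\begin{proof}
The eigenvalue is
\[
\sum_{k=1}^{n-1}R(k\zeta)(1-\cos kl\zeta)+n/3,
\]
with the additional term $-0.608n$ if $l\in\{1,n-1\}$. In that case the terms $k=1,n-1$ add up to $Q(\zeta)$. By (\ref{EqR}), for $\zeta\leq40\dg$,
\[
\zeta Q(\zeta)\geq\zeta\cot(\zeta/2)-0.55\zeta^{3}>1.73>2\pi(0.608-1/3).
\]
\end{proof}

We now pass to an arbitrary solution. Rotate it so that $Z=\sum e^{i\theta_{j}}$ is real and nonnegative, and let $Z_{2}=\sum\cos2\theta_{j}$. For $k=1,2,3$ define
\[
x_{jk}=\theta_{j+k}-\theta_{j}\quad\text{and}\quad S_{k}=\sum_{j=1}^{n}(x_{jk}-k\zeta)\int_{k\zeta}^{x_{jk}}R.
\]

\begin{proposition}
\label{PrRay}Let $n\geq9$ and $\Lambda=1.7421$. A solution with $Z=0$ is the regular polygon. Moreover, every solution satisfies
\begin{equation}
S_{1}+S_{2}+S_{3}\leq\frac{\Lambda}{\pi}Z^{2}\left(1-\frac{Z_{2}}{n}\right). \label{EqRay}
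\end{equation}
\end{proposition}

\begin{proof}
Let $\xi_{j}=\theta_{j}-j\zeta-c$, with $c$ such that $\sum\xi_{j}=0$. Write (\ref{EqTest}) with $\chi=\xi$, for the polygon and for the given solution, and subtract. Since $\sum_{i}\sin(\theta_{j}-\theta_{i})=Z\sin\theta_{j}$, the result is
\[
\sum_{i<j}(\xi_{j}-\xi_{i})\int_{(j-i)\zeta}^{\theta_{j}-\theta_{i}}R+\frac{n}{3}\sum_{j}\xi_{j}^{2}+1.216\,Z\sum_{j}\xi_{j}\sin\theta_{j}=0.
\]
Every term of the first sum is nonnegative, so $Z=0$ implies $\xi=0$. As $R(2\pi-x)=R(x)$, the pairs at cyclic distance $k$ contribute $S_{k}$. Completing the square in each $\xi_{j}$, we get
\[
S_{1}+S_{2}+S_{3}\leq\frac{3(1.216)^{2}}{4n}Z^{2}\sum_{j}\sin^{2}\theta_{j}.
\]
Now use $\sum\sin^{2}\theta_{j}=(n-Z_{2})/2$ and $3\pi(1.216)^{2}/8<\Lambda$.
\end{proof}

In the rest of this section we assume that $n\geq9$, that $Z>0$, and that all gaps are at most $50\dg$. We shall bound each $S_{k}$ from below by a multiple of $Z^{2}$.

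\begin{definition}
Let $R_{\ast}=R$ on $(0,140\dg]$ and $R_{\ast}=0$ beyond. For $k=1,2,3$ set
\[
A_{k}(x)=\frac{(x-k\zeta)\int_{k\zeta}^{x}R_{\ast}}{x\,(\eta(x)-\eta(k\zeta))^{2}},\qquad A_{k}^{+}=A_{k}(k\zeta),\qquad A_{k}^{-}=A_{k}(k\cdot50\dg),
\]
where $A_{k}(k\zeta)=16\sin^{4}(k\zeta/2)R(k\zeta)/(k\zeta)$ by continuity. Let
\[
X_{jk}=\eta(x_{jk})-\eta(k\zeta)\quad\text{and}\quad Y_{k}=\frac{1}{k}\sum_{j=1}^{n}X_{jk}\,1_{[\theta_{j},\theta_{j+k})}.
\]
\end{definition}

Thus $Y_{k}$ is a step function on the circle. We denote by $Y_{k}^{\pm}$ its positive and negative parts, and by $\Vert\cdot\Vert$ the norm of $L^{2}(0,2\pi)$.

\begin{proposition}
\label{PrY}One has $A_{k}^{+}\geq A_{k}^{-}\geq0$, and
\[
\int Y_{k}\cos\theta\,d\theta=Z/k,\qquad S_{k}\geq k\left(A_{k}^{+}\Vert Y_{k}^{+}\Vert^{2}+A_{k}^{-}\Vert Y_{k}^{-}\Vert^{2}\right).
\]
\end{proposition}

\begin{proof}
The equality follows by adding the identities
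\[
\eta(x_{jk})(\sin\theta_{j+k}-\sin\theta_{j})=(\cos\theta_{j}+\cos\theta_{j+k})/2.
\]
Let $\sigma(t)=\sin(t/2)/(t/2)$. Since $-\eta^{\prime}=1/(4\sin^{2}(x/2))$, we may write
\[
A_{k}(x)=2\sin(k\zeta/2)\frac{\sigma(x)}{\sigma(x-k\zeta)}\bar{Q}(x),
\]
where $\bar{Q}(x)$ is the mean of $4\sin^{2}(t/2)R_{\ast}(t)$ between $k\zeta$ and $x$, for the measure $|d\eta|$. By Lemma \ref{LeR}, $\bar{Q}$ is nonnegative and nonincreasing. The quotient decreases because $\log\sigma$ is concave. Hence $A_{k}$ is nonincreasing.

It follows that $S_{k}=\sum_{j}x_{jk}A_{k}(x_{jk})X_{jk}^{2}\geq\sum_{j}x_{jk}\Theta(X_{jk})$, where $\Theta(X)=A_{k}^{\pm}X^{2}$ for $\pm X\geq0$. The function $\Theta$ is convex, and the arcs $[\theta_{j},\theta_{j+k})$ cover each point exactly $k$ times. By Jensen's inequality the last sum is at least $k\int\Theta(Y_{k})$.
\end{proof}

Next we split the functions on the circle according to the two representations of the half turn. Define
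\[
\Gamma(A,B,C)=\inf_{r\geq0}\left\{B(1+r^{2})+\tfrac{1}{2}(A-B)(1-r)_{+}^{2}-Cr\right\}.
\]
This function is concave, nondecreasing in $A$ and $B$, and nonincreasing in $C$. For $A\geq B>0$ and $0\leq C\leq2B$,
\begin{equation}
\Gamma(A,B,C)=\frac{(A+B)^{2}-(A-B+C)^{2}}{2(A+B)}. \label{EqGa}
\end{equation}

\begin{lemma}
\label{LeGa}Write $Y=p+q$, with $p(\theta+\pi)=-p(\theta)$ and $q(\theta+\pi)=q(\theta)$. If $A\geq B$ and $p\neq0$, then
\[
A\Vert Y^{+}\Vert^{2}+B\Vert Y^{-}\Vert^{2}-C\Vert p\Vert\Vert q\Vert\geq\Gamma(A,B,C)\Vert p\Vert^{2}.
\]
\end{lemma}

\begin{proof}
One of the values $Y(\theta)$, $Y(\theta+\pi)$ is at least $|p(\theta)|-|q(\theta)|$. Therefore
\[
2\Vert Y^{+}\Vert^{2}\geq\Vert(|p|-|q|)_{+}\Vert^{2}\geq(\Vert p\Vert-\Vert q\Vert)_{+}^{2}.
\]
Use $\Vert Y\Vert^{2}=\Vert p\Vert^{2}+\Vert q\Vert^{2}$ and take $r=\Vert q\Vert/\Vert p\Vert$.
\end{proof}

It remains to control the second harmonic in (\ref{EqRay}). Let $\eta_{0}=\eta(50\dg)=1.0722\ldots$, $\bar{\eta}=\eta(\zeta)$, $\delta=\bar{\eta}-\eta_{0}$, and
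\[
C=\frac{\Lambda\zeta\delta}{\sqrt{2}\cos^{2}(\zeta/2)},\qquad E=\frac{\Lambda\zeta\delta^{2}}{4\eta_{0}\bar{\eta}^{2}}.
\]

\begin{lemma}
\label{LeZ}With $Y_{1}=p+q$ as above,
\[
-\frac{\Lambda}{\pi n}Z^{2}Z_{2}\leq C\Vert p\Vert\Vert q\Vert+E\Vert Y_{1}\Vert^{2}.
\]
\end{lemma}

\begin{proof}
Put $Y=Y_{1}$, $M=2\pi\delta$ and $b=-\int Y\cos2\theta$. We have $Y+\delta\geq0$. Also $\int Y\leq0$, since $x\eta(x)$ is concave. The Cauchy--Schwarz inequality gives
\begin{equation}
Z^{2}\leq\int(Y+\delta)\int(Y+\delta)\cos^{2}\theta\leq M(M-b)/2. \label{EqM}
\end{equation}
Let $g(\theta)$ be the length of the gap containing $\theta$. Integrating over each gap, we find $Z_{2}=\int\cot g\,\cos2\theta$. Moreover,
\[
\cot g=\eta(g)-\frac{1}{4\eta(g)}=\cot\zeta+\frac{Y}{\cos^{2}(\zeta/2)}-\frac{Y^{2}}{4\eta(g)\bar{\eta}^{2}}.
\]
Hence $-Z_{2}\leq b/\cos^{2}(\zeta/2)+m$, where
\[
m=\int\frac{Y^{2}}{4\eta(g)\bar{\eta}^{2}}\leq\frac{\Vert Y\Vert^{2}}{4\eta_{0}\bar{\eta}^{2}}.
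\]
From $Y^{2}/\eta(g)\leq Y+\bar{\eta}\delta/\eta_{0}$ we also get $m\leq M$.

If $b<0$, then (\ref{EqM}) gives $-Z^{2}Z_{2}\leq M(M+|b|)(m-|b|)_{+}/2\leq M^{2}m/2$. If $b\geq0$, then $Z\leq M/\sqrt{2}$ and $Zb\leq\pi\Vert p\Vert\Vert q\Vert$. In both cases
\[
-Z^{2}Z_{2}\leq\frac{\pi M\Vert p\Vert\Vert q\Vert}{\sqrt{2}\cos^{2}(\zeta/2)}+\frac{M^{2}m}{2}.
\]
Multiply by $\Lambda/(\pi n)$ and use the first bound for $m$.
\end{proof}

\section{Spectral analysis}

The place of the eigenvalue of the first representation is now taken by $\Sigma_{n}-\Lambda$, where
\[
\Sigma_{n}=\Gamma(A_{1}^{+}-E,A_{1}^{-}-E,C)+\tfrac{1}{2}\Gamma(A_{2}^{+},A_{2}^{-},0)+\tfrac{1}{3}\Gamma(A_{3}^{+},A_{3}^{-},0).
\]
This number depends only on $n$. It is explicit, since $-R$ is the derivative of $\Phi(x)+x/3+1.216\sin x$.

\begin{proposition}
\label{PrSi}For $n\geq9$, the three terms of $\Sigma_{n}$ are positive and $\Sigma_{n}>1.77$.
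\end{proposition}

\begin{proof}
For $n\leq23$ we evaluate (\ref{EqGa}). In the table $C$ and $E$ are rounded up, and the other entries are rounded down.
\[
\small
\begin{array}{c|cccccccc|c}
n & A_{1}^{+} & A_{1}^{-} & C & E & A_{2}^{+} & A_{2}^{-} & A_{3}^{+} & A_{3}^{-} & \Sigma_{n}\\\hline
9 & 1.688 & 1.440 & .294 & .014 & .735 & .471 & .065 & .014 & 1.79\\
10 & 1.755 & 1.416 & .400 & .024 & .939 & .548 & .185 & .043 & 1.84\\
11 & 1.803 & 1.393 & .482 & .032 & 1.110 & .614 & .338 & .082 & 1.87\\
12 & 1.839 & 1.372 & .549 & .039 & 1.249 & .669 & .501 & .128 & 1.90\\
15 & 1.904 & 1.319 & .691 & .051 & 1.531 & .790 & .939 & .270 & 1.96\\
18 & 1.937 & 1.279 & .782 & .055 & 1.688 & .864 & 1.249 & .394 & 1.99
\end{array}
\]
The same formulas give $\Sigma_{n}>1.92$, $1.94$, $1.97$, $1.98$ for $n=13,14,16,17$, and $\Sigma_{n}>1.99$ for $19\leq n\leq23$.

Now let $n\geq24$, that is $\zeta\leq15\dg$. Put $y=k\zeta$, $x=k\cdot50\dg$ and $u=x-y$. We claim that
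\begin{gather*}
A_{k}^{+}\geq\frac{2\sin y}{y}-0.55y^{3},\qquad A_{k}^{-}\geq\frac{u\cot(u/2)\sin x-u\cos x}{x}-\beta_{k}y^{2},\\
C\leq1.232\left(\frac{\zeta}{\sin\zeta}-1.072\zeta\right),\qquad E\leq0.41\zeta,
\end{gather*}
with $\beta_{k}=0.46$, $0.80$, $0.99$. The bounds for $C$ and $E$ follow from the definitions, and the bound for $A_{k}^{+}$ from (\ref{EqR}).

In $A_{k}^{-}$, the term $-(\eta^{2})^{\prime}$ of (\ref{EqR}) contributes exactly the displayed fraction. The function $1/3+0.216\cos t$ is decreasing, so its integral over $[y,x]$ is at most $(u/x)(x/3+0.216\sin x)$. Since $\eta(y)-\eta(x)\geq u/(xy)$, it costs at most $(x/3+0.216\sin x)y^{2}$. For $k=3$, the integral of $R$ over $[140\dg,150\dg]$ is less than $0.0002$, and its removal costs less than $0.0003y^{2}$. The claim follows.

The two lower bounds are concave in $\zeta$, and the two upper bounds are convex. Inserting them in $\Gamma$, we bound each term of $\Sigma_{n}$ from below by a concave function of $\zeta\in[0,15\dg]$. At $\zeta=0$ we have $(A_{k}^{+},A_{k}^{-})=(2,1)$, and the three terms are at least $0.669$, $0.666$ and $0.444$. At $\zeta=15\dg$ the bounds are
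\[
(1.967,1.219),\quad(1.830,0.886),\quad(1.534,0.264),\quad C\leq0.901,\quad E\leq0.108,
\]
and the three terms are at least $1.027$, $0.596$ and $0.150$. Both sums exceed $1.77$.
\end{proof}

\begin{theorem}
\label{ThSmall}For $n\geq9$, a solution of (\ref{EqCo}) whose gaps are all at most $50\dg$ is the regular polygon.
\end{theorem}

\begin{proof}
Otherwise $Z>0$, by Proposition \ref{PrRay}. By Proposition \ref{PrY}, the part $p$ of $Y_{k}$ satisfies $\pi\Vert p\Vert^{2}\geq Z^{2}/k^{2}$. That proposition and Lemmas \ref{LeGa} and \ref{LeZ} give
\[
S_{1}+S_{2}+S_{3}+\frac{\Lambda}{\pi n}Z^{2}Z_{2}\geq\frac{\Sigma_{n}}{\pi}Z^{2}>\frac{\Lambda}{\pi}Z^{2},
\]
which contradicts (\ref{EqRay}).
\end{proof}

\section{Largest gap}

Let $G$ be the largest gap of a solution. Cutting the circle there, we place the satellites at $0=x_{0}<x_{1}<\dots<x_{n-1}=L$, with $L=2\pi-G$. The choice $\chi_{j}=x_{j}$ in (\ref{EqTest}) gives the virial identity
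\begin{equation}
W(x):=\sum_{i<j}(x_{j}-x_{i})\Phi(x_{j}-x_{i})=0. \label{EqVir}
\end{equation}
The sum $W$ is defined for any finite set of points of span less than $2\pi$. Set
\[
w(x)=x\Phi(x)-1.2\cos(3x/2).
\]
For $\nu$ points, $2\sum_{i<j}\cos(3(x_{j}-x_{i})/2)=\left|\sum_{j}e^{3ix_{j}/2}\right|^{2}-\nu$. Consequently
\begin{equation}
W(x)\geq\sum_{i<j}w(x_{j}-x_{i})-0.6\,\nu. \label{EqPos}
\end{equation}

\subsection{Supporting lines}

We shall often use the following interpolation bound: if $f^{\prime\prime}\leq M$ on $[a,b]$, then $f(x)$ is at least its chord minus $M(x-a)(b-x)/2$.

\begin{lemma}
\label{LeW}The function $w$ is convex on $(0,220\dg]$ and concave on $[240\dg,310\dg]$. Moreover, $w^{\prime\prime}\leq2/x^{3}+6.5$.
\end{lemma}

\begin{proof}
We have $w^{\prime\prime}=h(x)+x\sin x-2\cos x+2.7\cos(3x/2)$, where $h=(x\Phi+x\sin x)^{\prime\prime}$. The Laurent series of the cosecant shows that $2/x^{3}-h$ is a power series with nonnegative coefficients. So $h$ is decreasing, $h\leq2/x^{3}$ and $h^{\prime\prime}\leq24/x^{5}$. The last assertion follows.

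On $[240\dg,310\dg]$ we have $h\leq h(\pi)=-1/4$, $x\sin x\leq-3.6$ and $-2\cos x\leq1$, hence $w^{\prime\prime}<0$. On $(0,50\dg]$ we have $w^{\prime\prime}\geq h(50\dg)-2>0.9$. At $50\dg,60\dg,\dots,220\dg$ the values of $w^{\prime\prime}$ are at least
\begin{gather*}
3.06,\ 1.62,\ 0.82,\ 0.37,\ 0.12,\ 0.04,\ 0.08,\ 0.24,\ 0.47,\\
0.77,\ 1.08,\ 1.37,\ 1.61,\ 1.75,\ 1.74,\ 1.56,\ 1.16,\ 0.52.
\end{gather*}
Since $w^{(4)}\leq24/x^{5}+4\cos x-x\sin x+6.075$, the interpolation error is less than $0.22$ on $[50\dg,80\dg]$, $0.06$ on $[80\dg,90\dg]$, and $0.033$ on $[90\dg,220\dg]$.
\end{proof}

From here to the end of Subsection 4.2, distances are counted in degrees, and $w(x)$ is the value of $w$ at an angle of $x$ degrees. To three decimals:
\[
\small\setlength{\arraycolsep}{3pt}
\begin{array}{c|cccccccccc}
x & 15 & 20 & 25 & 30 & 35 & 40 & 45 & 50 & 55 & 60\\
w & 2.632 & 1.691 & 1.137 & .777 & .530 & .353 & .224 & .128 & .055 & 0\\\hline
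x & 220 & 225 & 230 & 235 & 240 & 245 & 250 & 255 & 260 & 265\\
w & 1.057 & 1.228 & 1.400 & 1.568 & 1.729 & 1.878 & 2.009 & 2.114 & 2.187 & 2.218\\\hline
x & 270 & 275 & 280 & 285 & 290 & 295 & 300 & 305 & 310 & \\
w & 2.198 & 2.113 & 1.948 & 1.683 & 1.295 & .749 & 0 & -1.019 & -2.408 &
\end{array}
\]

Define the lines $\ell_{\lambda}(x)=B_{\lambda}-\lambda x/1000$ by the next table. Each $B_{\lambda}$ is a lower bound for the convex function $w(x)+\lambda x/1000$ on $(0,220]$, whose minimum is attained near $x_{\lambda}$.
\[
\small\setlength{\arraycolsep}{4pt}
\begin{array}{c|ccccccc}
\lambda & 91 & 83 & 74 & 71 & 70 & 65 & 63\\
x_{\lambda} & 24.6 & 25.6 & 27.0 & 27.6 & 27.7 & 28.7 & 29.1\\
B_{\lambda} & 3.410 & 3.209 & 2.973 & 2.891 & 2.863 & 2.722 & 2.664\\\hline
\lambda & 58 & 51 & 45 & 41 & 12 & 8 & 4\\
x_{\lambda} & 30.2 & 32.0 & 33.8 & 35.1 & 56 & 64 & 83\\
B_{\lambda} & 2.516 & 2.299 & 2.102 & 1.964 & .714 & .476 & .191\\\hline
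\lambda & 3 & 0 & -11 & -19 & -24 & -27 & -33\\
x_{\lambda} & 114 & 139 & 169 & 185 & 194 & 200 & 216\\
B_{\lambda} & .094 & -.296 & -2.010 & -3.426 & -4.372 & -4.963 & -6.220
\end{array}
\]

\begin{lemma}
\label{LeD}The deficits $d_{\lambda}=(\ell_{\lambda}-w)_{+}$ vanish on $(0,245]$, and on $(0,265]$ if $\lambda\neq-33$. On $(0,310]$ they are convex and nondecreasing, and
\[
d_{-19}\leq\frac{(x-280)_{+}}{6},\quad d_{-11}\leq\frac{(x-290)_{+}}{5},\quad d_{\lambda}\leq\frac{(x-300)_{+}}{4}\ \text{ for }\lambda\geq0.
\]
\end{lemma}

\begin{proof}
They vanish on $(0,220]$ by construction. On $[220,240]$ the highest line is $\ell_{-33}$. The tabulated values of $w$ exceed it by more than $0.016$, while the interpolation error is below $0.007$. On $[240,310]$ the function $\ell_{\lambda}-w$ is convex, so it suffices to compare the values at $245$, $265$, $280$, $290$, $300$ and $310$.
\end{proof}

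\subsection{Virial inequality}

\begin{proposition}
\label{PrVir}One has $W>0$ for any nine distinct points of span $L\leq300$, and for any ten distinct points of span $L\leq310$.
\end{proposition}

\begin{proof}
Number the points $x_{0}<\dots<x_{\nu-1}$. We treat three ranges. In each of them we assign a line $\ell_{\lambda}$ to every pair except $(0,\nu-1)$, as in the table below. An end pair contains $0$ or $\nu-1$, and its $\lambda$ is listed by the index difference $1,2,\dots$. Adjacent interior pairs are listed from left to right, and the other interior pairs by the index difference $2,3,\dots$.
\[
\small
\begin{array}{c|l|l}
 & \text{I: }\nu=9,\ L\leq255 & \text{II: }\nu=9,\ 255\leq L\leq300\\\hline
\text{end} & 51,12,4,3,0,-11,-27 & 8,4,3,3,-11,-24,-33\\
\text{adjacent} & 70,74,71,71,74,70 & 45,58,65,65,58,45\\
\text{other} & 12,4,3,0,-11 & 8,4,3,0,-19
\end{array}
\]
\[
\small
\begin{array}{c|l}
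 & \text{III: }\nu=10,\ 300\leq L\leq310\\\hline
\text{end} & 3,3,3,0,-11,-24,-27,-27\\
\text{adjacent} & 41,63,83,91,83,63,41\\
\text{other} & 12,4,3,0,-11,-19
\end{array}
\]
The sum of the $\lambda$ over the pairs which straddle a given gap is the same for all gaps: it is $32$, $-50$ and $-80$, respectively. Hence the sum of the values $\ell_{\lambda}(x_{j}-x_{i})$ depends only on $L$. It equals
\[
T_{\mathrm{I}}=11.526-0.032L,\quad T_{\mathrm{II}}=-9.406+0.05L,\quad T_{\mathrm{III}}=-16.279+0.08L.
\]
We claim that
\begin{equation}
\sum_{i<j}w(x_{j}-x_{i})\geq T+w(L). \label{EqT}
\end{equation}
In case I there are no deficits. In cases II and III let $\bar{L}=300$ and $310$. An interior pair has length at most $310-t-t^{\prime}$, where $t$ is the distance from its left point to $x_{0}$, and $t^{\prime}$ from its right point to $x_{\nu-1}$. An interior point belongs to at most seven interior pairs, with at most one $\lambda=-19$ and at most one $\lambda=-11$. By Lemma \ref{LeD}, the total deficit of the interior pairs is at most the sum, over the interior points, of
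\[
\rho(t)=\frac{(15-t)_{+}}{6}+\frac{(10-t)_{+}}{5}+\frac{7(5-t)_{+}}{4},
\]
where $t$ is now the distance to the nearer end. Let $\lambda$ and $\lambda^{\prime}$ belong to the pairs which this point forms with the nearer and the farther end. Since $d_{\lambda^{\prime}}$ is nondecreasing, (\ref{EqT}) will follow from
\begin{equation}
w(t)\geq\ell_{\lambda}(t)+d_{\lambda^{\prime}}(\bar{L}-t)+\rho(t). \label{EqEnd}
\end{equation}

For $t\geq60$ the last two terms vanish. For $t\leq60$ the highest of the lines $\ell_{\lambda}(t)+\ell_{\lambda^{\prime}}(\bar{L}-t)$ has $(\lambda,\lambda^{\prime})=(8,-33)$ in case II, and $(3,-27)$ in case III. So for $15\leq t\leq60$ we need
\[
w(t)+w(300-t)+0.041t\geq4.156,\qquad w(t)+w(310-t)+0.03t\geq3.501.
\]
Both follow from the table of $w$, using the interpolation bound for $w(t)$ and concavity for $w(\bar{L}-t)$. The least tabulated values of the left sides are $4.180$ and $3.570$.

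For $t\leq15$, the inequality $\Phi(x)\geq x^{-2}-1/8-x$, in radians, gives $w(t)\geq57.2/t-1.21$. The right side of (\ref{EqEnd}) is convex in $t$, and it is less than $19.2$, $7.1$, $4.1$ and $2.4$ at $t=0,5,10,15$. The three chords $19.2-2.42t$, $10.1-0.6t$ and $7.5-0.34t$ lie below $57.2/t-1.21$, by the inequality of the arithmetic and geometric means. This proves (\ref{EqEnd}).

In case I we have $w(L)-0.032L>-6.07$: use $\ell_{-27}$ for $L\leq220$, and the table beyond. So $T+w(L)>5.45$. In the other cases $T+w(L)$ is concave in $L$. Its values at the endpoints exceed $5.45$ and $5.59$ in case II, and $7.72$ and $6.11$ in case III. In all three cases (\ref{EqPos}) gives $W>0$.

Finally, $W$ for ten points is a positive multiple of the sum of $W$ over the subsets of nine points. This covers ten points with $L\leq300$.
\end{proof}

The same sum over subsets applies to any larger number of points. Together with (\ref{EqVir}), it gives the following.

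\begin{proposition}
\label{PrGap}Every solution has $G<50\dg$ if $n\geq10$, and $G<60\dg$ if $n=9$.
\end{proposition}

\subsection{Nine satellites}

Suppose that $n=9$ and $50\dg\leq G\leq60\dg$. Let $a,b,c,d$ be the first four gaps starting from $x_{0}$, and $a^{\prime},b^{\prime},c^{\prime},d^{\prime}$ the first four starting from $x_{8}$. By reflection, bounds for the former hold also for the latter.

\begin{lemma}
\label{LeAp}One has $a>30\dg$, $b>20\dg$ and $b+c>47\dg$. If $G\leq55\dg$, then $a>33\dg$. Moreover, $x_{j}-x_{i}<230\dg$ whenever $j-i\leq5$.
\end{lemma}

\begin{proof}
All gaps are at most $G$, so $x_{j}-x_{i}\geq360\dg-(9-j+i)G$. Also $\Phi\geq-0.503$ on $[180\dg,310\dg]$. The equation for $x_{0}$ gives
\[
\Phi(a)=-\sum_{j=2}^{8}\Phi(x_{j})\leq4(0.727)+3(0.503)<\Phi(25\dg).
\]
So $a,a^{\prime}>25\dg$ and $x_{7}<285\dg$, whence $\Phi(x_{6})\geq0$ and $\Phi(x_{7})\geq0.43$. The same equation now gives $\Phi(a)<2.99<\Phi(30\dg)$. Therefore $\Phi(x_{j}-x_{i})$ is at least $0.52$ for $j-i=7$, and nonnegative for $j-i=6$.

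If $G\leq55\dg$ and $a\leq33\dg$, then $x_{2}\leq88\dg$, $x_{5}\geq140\dg$ and $x_{6}\geq195\dg$. This leads to the contradiction
\[
\Phi(a)\leq0.63+2(0.727)+0.546-0.225-0.52+0.503<2.42<\Phi(33\dg).
\]

The equation for $x_{1}$ gives $\Phi(b)+\Phi(b+c)\leq2.99+3(0.727)-0.52<4.66$. In particular $\Phi(b)<5.4<\Phi(20\dg)$. If $b+c\leq47\dg$, then $\Phi(b+c)>0.71$, so $\Phi(b)<3.95<\Phi(27\dg)$ and $\Phi(a+b)<0.13$. The equation for $x_{2}$ then gives
\[
\Phi(c)\leq0.13+3.95+4(0.727)<\Phi(20\dg).
\]
Thus $b>27\dg$ and $c>20\dg$, a contradiction.

For the last assertion, these bounds give $L-a-b-c<230\dg$ and $L-a-a^{\prime}-b<230\dg$, both for $G\leq55\dg$ and for $G\geq55\dg$.
\end{proof}

\begin{proposition}
\label{PrNine}For $n=9$ there is no solution with $50\dg\leq G\leq60\dg$.
\end{proposition}

\begin{proof}
Let $D$ be the sum in (\ref{EqTest}) with
\[
(\chi_{0},\dots,\chi_{8})=(-5,-5,-4,-2,0,2,4,5,5).
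\]
We shall show that $D>0$. The tangent to $\Phi$ at $155\dg$ has the value $0.636\ldots$ at $230\dg$, while $\Phi(230\dg)=0.637\ldots$. Hence all the tangents at points of $(0,155\dg]$ lie below $\Phi$ on $(0,230\dg]$. For $2\leq j-i\leq5$ we replace $\Phi$ by its tangent at the following point, with the same choice for the reflected pair.
\[
\small\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccccc}
ij & 35 & 13,\,24 & 02 & 25 & 14 & 03 & 15,\,26 & 04,\,05,\,16\\\hline
\text{point} & 65\dg & 70\dg & 85\dg & 100\dg & 105\dg & 120\dg & 135\dg & 155\dg
\end{array}
\]
For the pair $17$, concavity gives $2\Phi(L-a-a^{\prime})\geq\Phi(L-2a)+\Phi(L-2a^{\prime})$. Adding up and rounding the coefficients down, we get $D\geq H+H^{\prime}$, where
\begin{align*}
H={} & -65.52+9.25a+15.05b+19.74c+23.83d+2\Phi(c)+2\Phi(d)+\Psi,\\
\Psi={} & \Phi(b)+9\Phi(L-a-b)+5\Phi(L-2a)+10\Phi(L-a)+5\Phi(L),
\end{align*}
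and $H^{\prime}$ is the same expression in the primed gaps.

Let $\tau=4$ if $G\leq55\dg$, and $\tau=1/2$ otherwise. The convex function
\[
2\Phi(c)+(19.74-\tau)c+2\Phi(d)+(23.83-\tau)d
\]
has its minimum near $(37.6\dg,34.6\dg)$ in the first case and near $(35.0\dg,32.6\dg)$ in the second. It is bounded below by $m_{4}=29.90$ and $m_{1/2}=34.16$. Since the eight gaps add up to $L$, we obtain $D\geq U(G,a,b)+U(G,a^{\prime},b^{\prime})$, with
\[
U=m_{\tau}-65.52+\tau L/2+(9.25-\tau)a+(15.05-\tau)b+\Psi.
\]

For fixed $b\leq60\dg$ the function $U$ is concave in $(G,a)$, because the other arguments of $\Phi$ are at least $180\dg$. By Lemma \ref{LeAp} and $a\leq G$, the point $(G,a)$ lies in one of two quadrilaterals. So it is enough to consider their vertices, with $b\in[20\dg,55\dg]$ for $\tau=4$ and $b\in[20\dg,60\dg]$ for $\tau=1/2$. The table gives, in degrees, the vertex and the approximate position of the minimum in $b$, together with a lower bound for $U$ at whole degrees $b$.
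\[
\small\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccc|cccc}
 & \multicolumn{4}{c|}{\tau=4} & \multicolumn{4}{c}{\tau=1/2}\\
G,a & 50,33 & 50,50 & 55,33 & 55,55 & 55,30 & 55,55 & 60,30 & 60,60\\\hline
b & 36 & 44 & 38 & 49 & 32 & 37 & 33 & 38\\
U & 0.12 & 0.49 & 1.6 & 0.16 & 0.11 & 1.0 & 1.4 & 0.29
\end{array}
\]
Since $\partial_{b}^{2}U\leq\Phi^{\prime\prime}(b)\leq6/b^{4}+1$, the interpolation error is below $0.02$. Hence $U>0$, and $D>0$ contradicts (\ref{EqTest}).
\end{proof}

\section{Uniqueness theorem}

\subsection{Coorbital problem}

By Propositions \ref{PrGap} and \ref{PrNine}, every solution with $n\geq9$ has all its gaps smaller than $50\dg$. Theorem \ref{ThSmall} now gives our main result.

\begin{theorem}
\label{ThMain}For every $n\geq9$, the regular polygon is the only solution of (\ref{EqCo}), up to rotations and permutations of the satellites.
\end{theorem}

The bound cannot be lowered. The numerical solution of \cite{SaYo88} already indicates this, and a short proof is available in the fixed point space of a reflection.

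\begin{proposition}
For $n=8$ there is a solution with a gap larger than $120\dg$.
\end{proposition}

\begin{proof}
Place the satellites at $\pm a_{j}$, with $0<a_{1}<\dots<a_{4}<\pi$. Then $\partial V/\partial a_{j}=-2f_{j}$, where
\[
f_{j}(a)=\Phi(2a_{j})+\sum_{i\neq j}\left(\Phi(a_{j}-a_{i})+\Phi(a_{j}+a_{i})\right),
\]
and (\ref{EqCo}) reduces to $f=0$. By (\ref{EqDer}) and $\cos(a_{j}-a_{i})\geq\cos(a_{j}+a_{i})$, the function $f_{j}$ is nondecreasing in $a_{i}$ for $i\neq j$. At $a^{\ast}=(14\dg,43\dg,76\dg,120\dg)$ all the $f_{j}$ are negative:
\[
f(a^{\ast})=-(0.024\ldots,\ 0.017\ldots,\ 0.120\ldots,\ 0.156\ldots).
\]
Since $V$ tends to infinity at collisions, it has a minimum on the set where $a_{j}\leq a_{j}^{\ast}$ for all $j$. If $a_{j}=a_{j}^{\ast}$ at the minimum, then $f_{j}(a)\leq f_{j}(a^{\ast})<0$, and decreasing $a_{j}$ would lower $V$. So the minimum is interior and $f=0$ there.
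\end{proof}

\subsection{$(n+1)$-body problem}

\begin{theorem}
Let $n\geq9$ and $K>1$. For $\varepsilon$ small enough, every planar relative equilibrium of the masses $1,\varepsilon,\dots,\varepsilon$ whose mutual distances have ratios at most $K$ is a regular polygon centered at the planet.
\end{theorem}

\begin{proof}
Take a sequence of such solutions of (\ref{EqBody}) with $\varepsilon\rightarrow0$. By Theorem \ref{ThMain}, after rotations and permutations, a subsequence converges to $r_{j}=e^{ij\zeta}$. Fix the argument of $r_{n}$, and consider the $n$ radial equations together with the first $n-1$ tangential equations divided by $\varepsilon$. This system is smooth up to $\varepsilon=0$. There its Jacobian in polar coordinates is block triangular, and it is invertible by Proposition \ref{PrLin}. So for small $\varepsilon$ it has only one solution near the limit. The centered regular polygon of the appropriate radius is such a solution.
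\end{proof}

\begin{remark}
One of the alternatives for the global branches found in \cite{GaIz11} is that the central mass becomes unbounded. For $n\geq9$, the last theorem shows that it can tend to $+\infty$ along nonpolygonal solutions only if the ratio of the smallest to the largest mutual distance tends to zero. Such coalescent limits are excluded in the statement of Problem 14, and we make no claim about them.
\end{remark}

\end{document}
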